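\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathfrak L}
\newcommand{\XX}{\mathbf X}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\kil}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}

\begin{document}

\centerline{\large\bf Path decompositions of perturbed height processes at the minimum}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} A\"{\i}d\'ekon, Hu and Shi split a perturbed reflecting Brownian motion, stopped at an inverse local time, at its minimum. They found two independent processes, truncated at the last level where their local times add up to a given value. We prove such a decomposition for the height process of every spectrally positive L\'evy process of infinite variation, perturbed by the inverse of any subordinator. No condition on moments, on criticality or on continuity of the paths is needed. We also describe the two pieces without truncation, by means of a size bias, and show that no conditioning can replace this bias.

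\medskip
\noindent{\slshape\bfseries Keywords.} Perturbed reflecting Brownian motion, height process, path decomposition, branching process with immigration, last passage time.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J65, 60J80, 60G51, 60J55.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(Y_t,\,t\ge0)$ be a L\'evy process started at $0$, with no negative jumps and with paths of infinite variation. Write $\EE[\ee^{-\lambda Y_t}]=\ee^{t\psi(\lambda)}$ and $\LL_t:=-\inf_{s\le t}Y_s$. The height process of Le Gall and Le Jan \cite{LGLJ} is the limit in probability
$$
R_t:=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^t 1_{\{Y_s<\inf_{[s,t]}Y+\varepsilon\}}\,\dd s .
$$
Let $\sigma$ be an independent subordinator, not identically zero, with Laplace exponent
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-\ee^{-\lambda y})\,\nu(\dd y),
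$$
and let $\Delta(s):=\inf\{m\ge0:\sigma_m>s\}$. We study the \emph{perturbed height process}
\begin{equation}\label{X}
X_t:=R_t-\Delta(\LL_t),\qquad t\ge0 .
\end{equation}
When $\psi(\lambda)=2\lambda^2$ and $\phi(\lambda)=\delta\lambda$, the process $R$ is a reflecting Brownian motion and $X$ is the perturbed reflecting Brownian motion (PRBM) of parameter $\mu=2/\delta$. The value $\delta=2$ gives Brownian motion.

Ray--Knight theorems for the PRBM are due to Le Gall and Yor \cite{LGY} and Carmona, Petit and Yor \cite{CPY}. Perman \cite{Pe} described its two sides at the minimum, given the value of the minimum and the local time at $0$ spent before it. A\"{\i}d\'ekon, Hu and Shi \cite[Theorem 4.3]{AHS} obtained an unconditional description. Stop the PRBM when its local time at $0$ reaches $1$, and erase its positive excursions. Seen from the minimum, the past and the future are then a transient PRBM and an independent three-dimensional Bessel process, both truncated at the last level where the sum of their local times is $1$. The proof uses the beta--gamma algebra, the Jacobi processes of Warren and Yor \cite{WY}, and the explicit law of a Bessel last passage time. Later work on Jacobi flows and burglars \cite{AHS2,Dr} disintegrates the PRBM with respect to its occupation field, and also relies on squared Bessel processes. For general $\psi$, Lambert \cite{La} and Duquesne \cite{Du} coded branching processes with immigration by height processes that are perturbed upwards, and D\'avila Felipe and Lambert \cite{DL} proved time reversal identities for excursions of $Y$. We know of no version of the theorem of \cite{AHS} beyond the PRBM.

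We prove this theorem for all the processes \eqref{X}. Here is the case which needs the least notation.

\medskip
{\bf Theorem \ref{t:main} (special case $\EE[Y_1]=0$, $\sigma_m=\delta m$).} {\it Let $x>0$. Let $X_1$ and $X_2$ be independent and distributed as $R+\LL/\delta$ and $R+\Delta'(\LL)$, where $\Delta'$ is the inverse of an independent subordinator with exponent $\psi(\lambda)/\lambda$. Let $H_x$ be the last level at which their total local times add up to $x$, and condition on its existence.

Run $X=R-\LL/\delta$ until its local time at $0$ exceeds $x$, conditionally on this happening, and erase its positive excursions. Seen from the minimum, the reversed past and the future have the joint law of $X_1$ and $X_2$ with their excursions above $H_x$ erased.}
\medskip

The general statement has three further ingredients, none of which is visible for the PRBM. The jumps of $\sigma$ give $X_1$ a random initial local time. If $Y$ is not centred, $H_x$ has to be sought below an independent exponential level. If $Y$ drifts to $+\infty$, the exponents undergo an Esscher transform. The assumption of infinite variation only excludes the case where the height process takes values in a lattice.

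The explicit laws used in \cite{AHS} are not available here. We integrate over $x$ instead, which turns the law of the split path into a product measure integrated over levels. We then recover each value of $x$ by comparing the Green function of a branching process with its probability of hitting the point $x$. The link between Green functions and last passage times is classical (Chung \cite{Ch}, Getoor \cite{Ge}). From \cite[Lemmas 3.1 and 4.1]{AHS} we borrow the use of the master formula and of a dyadic approximation of the level.

The paper has three more sections.

$\bullet$ Section \ref{s:pre} recalls facts on height processes, defines $X_1$ and $X_2$, and proves the estimate on the Green function (Lemma \ref{l:hit}).

$\bullet$ Section \ref{s:min} proves the decomposition at the minimum (Theorem \ref{t:main}) and deduces a Ray--Knight theorem read from the minimum.

$\bullet$ Section \ref{s:whole} asks whether the positive excursions can be kept. They can if the law of $(X_1,X_2)$ is size-biased (Theorem \ref{t:whole}). Under a mere conditioning, no random level gives the whole path; for the PRBM, no random time does either (Theorem \ref{t:no}).

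\section{Preliminaries}\label{s:pre}

Section \ref{s:known} fixes notation and lists the results on height processes that we use. Section \ref{s:asc} introduces the two processes of the decomposition. Section \ref{s:hit} studies how the sum of their local times hits points.

\subsection{Some known results}\label{s:known}

A \emph{path} is a Borel function $w:[0,\zeta)\to\RR_+$, with $\zeta\le\infty$. When we speak of its law, we identify $w$ with the measure $1_{\{t<\zeta\}}\dd t\,\delta_{w_t}(\dd z)$, and paths with finite lifetime carry the topology of weak convergence. For continuous paths this gives the usual notion of law.

\begin{notation}\label{n:path}
Let $m\ge0$. The path $\pi_mw$ is $w$ time-changed by the inverse of $t\mapsto\int_0^t1_{\{w_s<m\}}\dd s$. The path $k_mw$ is $w$ killed at time $\operatorname{ess\,sup}\{t:w_t<m\}$. For $m>0$,
$$
\ell^m_t(w):=\liminf_{n\to\infty}\frac1{\varepsilon_n}\int_0^{t\wedge\zeta}1_{\{m-\varepsilon_n<w_s<m\}}\,\dd s,\qquad \ell^m(w):=\ell^m_\zeta(w),
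$$
where $\varepsilon_n\downarrow0$ is the sequence of {\rm (H2)} below. On pairs of paths, $\pi_m$ and $k_m$ act on each coordinate.
\end{notation}

The path $\pi_mw$ is written $w^{-,m}$ in \cite{AHS}. For $t\le m$ we have $\pi_t\pi_m=\pi_tk_m=\pi_t$ and $k_tk_m=k_t$. As long as $k_mw$ has finite lifetime, $m\mapsto k_mw$ and $m\mapsto\pi_mw$ are left-continuous. For $\pi_m$ this follows by dominated convergence from
$$
\int F\big(t,(\pi_mw)_t\big)\,\dd t=\int F\Big(\int_0^s1_{\{w_r<m\}}\dd r,\,w_s\Big)1_{\{w_s<m\}}\,\dd s .
$$

Let $q\ge0$ be the largest zero of $\psi$. Then
$$
\psi_q(\lambda):=\psi(q+\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(\ee^{-\lambda z}-1+\lambda z)\,\Pi(\dd z)
$$
with $\alpha,\beta\ge0$. Let $\PP^q$ be the law under which $Y$ has exponent $\psi_q$, and $\sigma$ is unchanged. For a stopping time $T$ of the filtration $(\mathcal F_t)$ of $Y$, enlarged at time $0$ by $\sigma$,
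\begin{equation}\label{esscher}
\dd\PP=\ee^{qY_T}\,\dd\PP^q\qquad\hbox{on }\mathcal F_T\cap\{T<\infty\}.
\end{equation}
In particular the construction of $R$, usually given for $q=0$, carries over to $q>0$. Let $u_a(\lambda)$ solve $\partial_au_a=-\psi_q(u_a)$, $u_0(\lambda)=\lambda$. The following facts hold under $\PP^q$. They are taken from Duquesne and Le Gall \cite{DLG}.

\begin{itemize}
\item[(H1)] (Sections 1.1--1.2 and Theorem 1.4.3.) The process $R$ has a lower semicontinuous version, which we use. It is continuous if Grey's condition $\int^\infty\dd\lambda/\psi(\lambda)<\infty$ holds. Its zero set is that of $Y+\LL$, and is Lebesgue-null. If $e_i$ are its excursions and $s_i$ the corresponding values of $\LL$, then $(s_i,e_i)$ is a Poisson point process with intensity $\dd s\otimes N$. Under $N$, we write $e$ for the excursion of $R$ and $Y$ for that of $Y+\LL$.

\item[(H2)] (Proposition 1.3.3 and Theorem 1.4.1.) One can choose $(\varepsilon_n)$ so that for each $a>0$, $N$-a.e., the lower limit defining $\ell^a_t=\ell^a_t(e)$ is a limit, uniform in $t$. Moreover $\int_0^\zeta F(e_t,t)\,\dd t=\int_0^\infty\dd a\int F(a,t)\,\dd\ell^a_t$ for $F\ge0$, and $N[1-\ee^{-\lambda\ell^a}]=u_a(\lambda)$. Hence $N[\ell^a]=\ee^{-\alpha a}$.

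\item[(H3)] (Proposition 1.3.1.) Let $a>0$. Label each excursion of $e$ above $a$ by the value of $\ell^a_t$ during it, and shift it down by $a$. Given $\pi_ae$, these form a Poisson point process with intensity $1_{[0,\ell^a]}(l)\,\dd l\otimes N$.

\item[(H4)] (Corollary 3.1.6.) The law of $e$ under $N$ is invariant under time reversal.

\item[(H5)] (Proposition 3.1.3, with Corollary 3.1.6 and the Markov property of the exploration process; see also \cite[Lemma 3.4]{DLG2}.) Let $(V,V')$ be a bivariate subordinator, independent of $Y$, with exponent
$\frac{\psi_q(\lambda)-\psi_q(\lambda')}{\lambda-\lambda'}-\alpha$. Let $V^{-1}$ be the right-continuous inverse of $V$. Then, for $F\ge0$,
$$
N\Big[\int_0^\zeta F(e_t,\,e|_{[0,t]},\,Y_t)\,\dd t\Big]=\int_0^\infty\ee^{-\alpha m}\,\EE^q\big[F\big(m,\,k_m(R+V^{-1}(\LL)),\,V'_m\big)\big]\,\dd m .
$$
\end{itemize}

If $\Phi$ is the exponent of a subordinator, the branching process with immigration ${\rm CBI}(\Phi)$ is the Feller process on $\RR_+$ whose law at time $r$, from $y$, has Laplace transform
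\begin{equation}\label{cbi}
\exp\Big(-yu_r(\lambda)-\int_0^r\Phi(u_a(\lambda))\,\dd a\Big),
\end{equation}
see Kawazu and Watanabe \cite{KW}. The branching mechanism will always be $\psi_q$. We write CB for ${\rm CBI}(0)$. By Caballero, P\'erez Garmendia and Uribe Bravo \cite[Theorem 2]{CPU}, a ${\rm CBI}(\Phi)$ from $y$ can be realized as the solution of
\begin{equation}\label{lamperti}
\Lambda_r=y+Y\Big(\int_0^r\Lambda_a\,\dd a\Big)+\Sigma_r ,
\end{equation}
where $Y$ has exponent $\psi_q$ and $\Sigma$ is an independent subordinator with exponent $\Phi$. It has no negative jumps.

\subsection{Two ascending processes}\label{s:asc}

Put $\chi(\lambda):=\psi(\lambda)/\lambda$, with $\chi(0):=\psi'(0+)$, and define
\begin{equation}\label{param}
\begin{aligned}
\phi_1(\lambda)&:=\phi(q+\lambda)-\phi(q), &\qquad \kappa&:=\phi(q)+\chi(q),\\
\phi_2(\lambda)&:=\chi(q+\lambda)-\chi(q), & \eta(\dd y)&:=b\,\delta_0(\dd y)+\ee^{-qy}\nu((y,\infty))\,\dd y .
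\end{aligned}
\end{equation}
Thus $\kappa=\psi'(0+)\ge0$ if $q=0$, and $\kappa=\phi(q)$ if $q>0$. The measure $\eta$ on $\RR_+$ is locally finite, and may be infinite.

Since $\int_1^\infty\ee^{qz}\Pi(\dd z)<\infty$, the formula for the exponent of $(V,V')$ remains valid at $\lambda'=-q$. As $\psi_q(-q)=0$, it gives
\begin{equation}\label{tilt}
\EE^q\big[\ee^{-\alpha m+qV'_m}\,\ee^{-\lambda V_m}\big]=\ee^{-m\chi(q+\lambda)}=\ee^{-m\chi(q)}\,\ee^{-m\phi_2(\lambda)} .
\end{equation}
So $\phi_2$ is the exponent of $V$ after an exponential change of measure. Both $\phi_1$ and $\phi_2$ are therefore exponents of nonzero subordinators.

\begin{notation}\label{n:Q}
For $y\ge0$, under $\QQ_y$, the following objects are independent: two copies $(R^i,\LL^i)$, $i=1,2$, of $(R,\LL)$ under $\PP^q$; two subordinators $\sigma^i$ with exponents $\phi_i$, with $\sigma^1_0=y$ and $\sigma^2_0=0$; an exponential variable $\kil$ of rate $\kappa$, which is infinite if $\kappa=0$. Set
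$$
\Delta^i(s):=\inf\{m\ge0:\sigma^i_m>s\},\qquad X_i:=R^i+\Delta^i(\LL^i),\qquad \XX:=(X_1,X_2),
$$
and $\QQ:=\int\eta(\dd y)\,\QQ_y$. We write $\QQ_y[\,\cdot\,]$ and $\QQ[\,\cdot\,]$ for integrals.
\end{notation}

For continuous paths, the first assertion of the next lemma is the Ray--Knight theorem of \cite{La} and \cite[Theorem 1.2]{Du}. We include a proof because we also need (i) and (ii).

\begin{lemma}\label{l:RK}
Under $\QQ_y$, the occupation measure of $X_i$ has a c\`adl\`ag density $(\Lambda^i_m,\,m\ge0)$, which is a ${\rm CBI}(\phi_i)$ from $\sigma^i_0$. So $\Lambda:=\Lambda^1+\Lambda^2$ is a ${\rm CBI}(\phi_1+\phi_2)$ from $y$. For $t>0$:

{\rm (i)} given $\pi_t\XX$, the process $\Lambda_{t+\cdot}$ has the law of $\Lambda$ under $\QQ_{\Lambda_t}$;

{\rm (ii)} $\Lambda_{t+r}=f_r+\Lambda'_r$, where $f$ is a function of $k_t\XX$ and is a CB from $\Lambda_t$, while $\Lambda'$ is independent of $k_t\XX$ and has the law of $\Lambda$ under $\QQ_0$.
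\end{lemma}

\begin{proof}
Given $\sigma^i$, the path $X_i$ is a concatenation of paths $a_j+e_j$, where $(a_j,e_j)$ is Poisson with intensity $\dd\sigma^i_a\otimes N$. Here $\dd\sigma^i$ includes an atom $\sigma^i_0$ at $0$. For $m>0$ put
\begin{equation}\label{sum}
\Lambda^i_m:=\sum_{a_j<m}\ell^{m-a_j}(e_j).
\end{equation}
By (H2) this is an occupation density of $X_i$. By the exponential formula, its Laplace transform is \eqref{cbi} with $\Phi=\phi_i$ and starting point $\sigma^i_0$.

For $a,r>0$, $N$-a.e., $\ell^{a+r}(e)$ is the sum of the local times at $r$ of the shifted excursions of $e$ above $a$. Indeed, Fatou's lemma gives one inequality, and by (H2) and (H3) both sides have integral $\ee^{-\alpha(a+r)}$.

Now condition on $\sigma^i|_{[0,t)}$ and on the ordered family of the $(a_j,\pi_{t-a_j}e_j)$ with $a_j<t$. These determine $\pi_tX_i$ and $(\Lambda^i_m,\,m\le t)$. By (H3), the excursions above $t$ of the paths $a_j+e_j$ with $a_j<t$ are Poisson with intensity $\Lambda^i_tN$. Their contribution to $\Lambda^i_{t+r}$ thus has Laplace transform $\exp(-\Lambda^i_tu_r(\lambda))$. The paths with $a_j\ge t$ are independent of $k_tX_i$; shifted down by $t$, they form a copy of $X_i$ under $\QQ_0$. Hence $\Lambda^i$ is Markov in this filtration, with transitions \eqref{cbi}, and we take its c\`adl\`ag modification. This gives the first assertion and (i). Note that a.s.\ $\Lambda^i_t=\Lambda^i_{t-}=\ell^t(\pi_tX_i)$. For (ii), let $f_r$ be the contribution to $\Lambda_{t+r}$ of the paths with $a_j<t$, and apply the same argument to it at the levels above $t$.
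\end{proof}

\subsection{Hitting a point}\label{s:hit}

For $x>0$ and $y\ge0$, set
\begin{equation}\label{H}
H_x:=\sup\{0<m<\kil:\ \Lambda^1_m+\Lambda^2_m=x\},\qquad h(y,x):=\QQ_y(H_x>0),
\end{equation}
with $\sup\emptyset:=0$. So $h(y,x)$ is the probability that $\Lambda$, killed at $\kil$, hits $x$. For fixed $x$, let
$$
S_\varepsilon:=\inf\{m\ge0:\Lambda_m\in[x,x+\varepsilon]\},\qquad
U_\varepsilon(y):=\QQ_y\Big[\int_0^{\kil}1_{\{x<\Lambda_m<x+\varepsilon\}}\,\dd m\Big]\in[0,\infty].
$$

\begin{lemma}\label{l:hit}
Every $x>0$ is regular for itself for $\Lambda$. There are numbers $\theta_\varepsilon\ge1$, tending to $1$ as $\varepsilon\downarrow0$, such that for small $\varepsilon$ and all $y\ge0$,
$$
\QQ_y(S_\varepsilon<\kil)\le\theta_\varepsilon\,h(y,x),\qquad
h(y,x)\,U_\varepsilon(x)\le U_\varepsilon(y)\le\theta_\varepsilon^2\,h(y,x)\,U_\varepsilon(x),
$$
with the convention $0\cdot\infty=0$.
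\end{lemma}

\begin{proof}
Take $y=x$ in \eqref{lamperti}. As $r\downarrow0$ we have $\int_0^r\Lambda_a\dd a\sim xr$ and $\Sigma_r=O(r)$, whereas $Y_r/r$ has upper limit $+\infty$ and lower limit $-\infty$, by infinite variation \cite[Theorems 43.20 and 47.1]{Sa}. So under $\QQ_x$, $\Lambda-x$ takes both signs at arbitrarily small rational times.

Let $\rho\in(0,1)$. We can then find a finite set $D\subset(0,\rho)$ and $d>0$ such that the event
$$
\{\Lambda_r>x+d\ \hbox{ and }\ \Lambda_{r'}<x-d\ \hbox{ for some }r<r'\hbox{ in }D\}
$$
has $\QQ_x$-probability greater than $1-\rho$. This is an open condition on finitely many coordinates. By the Feller property, the same bound holds under $\QQ_z$ for $z$ near $x$. On this event, $\Lambda$ visits every point of $[x-d,x+d]$ during $(0,\rho)$, because it has no negative jumps. Therefore $x$ is regular, and $h(z,z')\ge(1-\rho)\ee^{-\kappa\rho}$ for $z,z'$ near $x$. It follows that
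$$
\theta_\varepsilon:=\sup\{1/h(z,z'):\ z,z'\in[x,x+\varepsilon]\}\longrightarrow1 .
$$
The strong Markov property at $S_\varepsilon$ gives
$$
h(y,x)\ge\theta_\varepsilon^{-1}\QQ_y(S_\varepsilon<\kil),\qquad U_\varepsilon(y)\le\QQ_y(S_\varepsilon<\kil)\sup_{z\in[x,x+\varepsilon]}U_\varepsilon(z).
$$
At the hitting times of $x$ and of $z\in[x,x+\varepsilon]$, it gives $U_\varepsilon(y)\ge h(y,x)U_\varepsilon(x)$ and $U_\varepsilon(x)\ge\theta_\varepsilon^{-1}U_\varepsilon(z)$. These four inequalities prove the lemma.
\end{proof}

\section{Decomposition at the minimum}\label{s:min}

Let $t_i$ be the starting time of the excursion $e_i$ of $R$. During this excursion, $X$ follows $e_i-\Delta(s_i)$. The local time of $X$ at $0$ and its inverse are accordingly
$$
L_t:=\sum_{t_i<t}\ell^{\Delta(s_i)}_{t-t_i}(e_i),\qquad \tau_x:=\inf\{t\ge0:L_t>x\}.
$$
Under $\PP^q$, put $A(s):=\sum_{s_i\le s}\ell^{\Delta(s_i)}(e_i)$. By (H2), $\EE^q[A(s)]\le s$. So $L$ is finite and continuous under $\PP^q$, and by \eqref{esscher} also under $\PP$. For the PRBM it is the usual local time at $0$.

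On $\{\tau_x<\infty\}$, let $M_x:=\Delta(\LL_{\tau_x})$ and $g_x:=\sup\{t\le\tau_x:R_t=0\}$. Then $-M_x$ is the minimum of $X$ on $[0,\tau_x]$, and $g_x$ is the last time at which it is attained. Define $\ZZ^x:=(Z^x_1,Z^x_2)$ by
$$
Z^x_1:=(X_{g_x-t}+M_x,\ 0\le t\le g_x),\qquad Z^x_2:=(X_{g_x+t}+M_x,\ 0\le t\le\tau_x-g_x).
$$
The first lemma will allow us to pass from almost every $x$ to every $x$.

\begin{lemma}\label{l:reg}
Let $x>0$. Then $\PP(\tau_x<\infty)>0$, and a.s.\ on $\{\tau_x<\infty\}$:

{\rm (i)} $X_{\tau_x}=0$ and $M_x>0$;

{\rm (ii)} for each $t\in(0,M_x)$ and all $z>x$ close enough to $x$, we have $\tau_z<\infty$, $M_z=M_x$ and $k_t\ZZ^z=k_t\ZZ^x$;

{\rm (iii)} $k_{M_x}\ZZ^x=\ZZ^x$.
\end{lemma}

\begin{proof}
By \eqref{esscher} we may work under $\PP^q$. Let $\mu_a:=N(\ell^a\in\cdot\,,\,\ell^a>0)$. Given $\sigma$, the variable $A(s)$ is infinitely divisible with the nonzero L\'evy measure $\int_0^s\mu_{\Delta(r)}\dd r$. Its law is therefore unbounded, and $\PP^q(\tau_x<\infty)>0$.

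(i) We have $M_x>0$ because $\tau_x>0$, and $\LL$ and $\Delta$ are positive on $(0,\infty)$. By the occupation formula in (H2), for almost every $a$ the measure $\dd\ell^a_t$ is carried by $\{t:e_t=a\}$. The image of Lebesgue measure by $\Delta$ is $\dd\sigma$, which a.s.\ does not charge a given null set. Hence $\dd L$ is carried by $\{X=0\}$. Under Grey's condition $X$ is right-continuous, and $X_{\tau_x}=0$ follows.

Suppose that Grey's condition fails. Then $\beta=0$ and $u_a(\infty)=\infty$. So each $\mu_a$ is infinite, and a CB $f$ started from $y>0$, whose law we denote by $P_y$, stays positive. We claim that $\mu_a$ is absolutely continuous. We have
$$
\int z\ee^{-\lambda z}\mu_a(\dd z)=\partial_\lambda u_a(\lambda)=\exp\Big(-\alpha a-\int_0^a\dd r\int y\,\Pi(\dd y)\big(1-\ee^{-yu_r(\lambda)}\big)\Big).
$$
Thus $\ee^{\alpha a}z\,\mu_a(\dd z)$ is an infinitely divisible law with L\'evy measure $\int_0^a\dd r\int y\,\Pi(\dd y)P_y(f_r\in\cdot)$. This L\'evy measure is infinite, since $Y$ has infinite variation. It is also absolutely continuous. Indeed $Y$ has an absolutely continuous resolvent, one of its Wiener--Hopf factors being exponential, so by \eqref{lamperti} $f$ spends no time in a given null set. An infinitely divisible law with an infinite, absolutely continuous L\'evy measure is absolutely continuous \cite[Theorem 27.7]{Sa}. This proves the claim. By the same theorem, $A(s)$ has a density given $\sigma$.

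The set $\mathcal C:=\{z:\tau_z<\infty,\ X_{\tau_z}\ne0\}$ is Lebesgue-null, because $\dd L$ is carried by $\{X=0\}$. Given $\sigma$, the set $(\mathcal C-A(s))\cap\RR_+$ depends only on the excursions with $s_i>s$, so it is independent of $A(s)$. Hence $\PP^q(x\in\mathcal C)\le\PP^q(A(s)>x)\le s/x$. Letting $s\downarrow0$ proves (i).

(ii) By (i), $R_{\tau_x}=M_x>t$. By lower semicontinuity, $R>t$ near $\tau_x$. Also $\tau_z\downarrow\tau_x$ as $z\downarrow x$. So for $z$ close to $x$ we have $g_z=g_x$ and $M_z=M_x$, and $Z^z_2$ extends $Z^x_2$ by a piece lying above $t$.

(iii) Excursions of $R$ accumulate at time $0$, and by (H3) each of them spends positive time below any positive level. This settles the case of $Z^x_1$. If $k_{M_x}Z^x_2\ne Z^x_2$, then $R>M_x$ almost everywhere on an interval ending at $\tau_x$, and $L=x$ on this interval. Some $e_i$ then has an excursion above $\Delta(s_i)$ with label exactly $x-A(s_i-)$. By the master formula and (H3), this has probability $0$.
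\end{proof}

\begin{proposition}\label{p:int}
For every measurable $F\ge0$,
\begin{equation}\label{int}
\int_0^\infty\EE\big[F(x,M_x,\ZZ^x);\,\tau_x<\infty\big]\,\dd x=\QQ\Big[\int_0^{\kil}F(\Lambda_m,m,k_m\XX)\,\dd m\Big].
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{esscher} at $\tau_x$, substitute $x=L_t$, and split the integral according to the excursions of $R$. By the master formula, the left-hand side equals
\begin{equation}\label{master}
\EE^q\int_0^\infty\dd s\,\ee^{-qs}\,N\Big[\int\dd\ell^{\Delta(s)}_r\,\ee^{qY_r}\,F\big(A(s)+\ell^{\Delta(s)}_r,\ \Delta(s),\ W_s,\ e|_{[0,r]}\big)\Big].
\end{equation}
Here $W_s$ is the concatenation, in decreasing order of $s_j<s$, of the paths $\Delta(s)-\Delta(s_j)+\check e_j$, and $\check e_j$ is the time reversal of $e_j$.

\emph{The part before the minimum.} By (H4), the points $(v_j,e'_j):=(s-s_j,\check e_j)$ are Poisson with intensity $1_{(0,s)}(v)\,\dd v\otimes N$, and independent of $\sigma$. Put $d_s(v):=\Delta(s)-\Delta(s-v)$ for $0<v<s$. Then $W_s$ is the concatenation of the paths $d_s(v_j)+e'_j$ in increasing order of $v_j$, and a.s.\ $A(s)=\sum_j\ell^{\Delta(s)-d_s(v_j)}(e'_j)$. If $(s,\Delta(s),d_s)$ is replaced by $(\sigma^1_{m-},m,\Delta^1)$, this construction produces $k_mX_1$ and, by \eqref{sum}, $\Lambda^1_m$. We claim that, for $G\ge0$ and functions identified up to null sets,
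\begin{equation}\label{sub}
\EE\int_0^\infty\ee^{-qs}\,G\big(s,\Delta(s),d_s\big)\,\dd s=\int_0^\infty\ee^{-\phi(q)m}\,\QQ\big[G\big(\sigma^1_{m-},\,m,\,\Delta^1|_{(0,\sigma^1_{m-})}\big)\big]\,\dd m .
\end{equation}

To see this, write $s=\sigma_{m-}+y$ with $m=\Delta(s)$. On the range of $\sigma$, the measure $\dd s$ becomes $b\,\dd m\,\delta_0(\dd y)$. On the gap created by a jump at time $m$, it becomes $\dd y$ on $(0,\sigma_m-\sigma_{m-})$. Set $\widehat\sigma_a:=y+\sigma_{m-}-\sigma_{(m-a)-}$ for $0\le a<m$. Then
$$
s=\widehat\sigma_{m-},\qquad d_s(v)={\rm Leb}\{a\in(0,m):\widehat\sigma_a<v\}.
$$
These depend only on $y$ and $\sigma|_{[0,m)}$. By the compensation formula, we may therefore integrate over deterministic $(m,y)$ against $\dd m\,\big(b\,\delta_0(\dd y)+\nu((y,\infty))\dd y\big)$. For fixed $(m,y)$, the process $\widehat\sigma$ is a subordinator with exponent $\phi$ started from $y$, and $d_s$ is its inverse almost everywhere. Finally, the weight $\ee^{-q\widehat\sigma_{m-}}$ changes the exponent into $\phi_1$ and leaves the factor $\ee^{-qy-\phi(q)m}$. This proves \eqref{sub}.

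Consequently, \eqref{master} equals
\begin{equation}\label{half}
\int_0^\infty\dd m\,\ee^{-\phi(q)m}\,\QQ\Big[N\Big[\int\dd\ell^m_r\,\ee^{qY_r}\,F\big(\Lambda^1_m+\ell^m_r,\ m,\ k_mX_1,\ e|_{[0,r]}\big)\Big]\Big].
\end{equation}

\emph{The part after the minimum.} The occupation formula in (H2), then (H5) and \eqref{tilt}, give for $G\ge0$
$$
\int_0^\infty\dd m\,N\Big[\int\dd\ell^m_r\,\ee^{qY_r}\,G(m,e|_{[0,r]})\Big]=\int_0^\infty\ee^{-\chi(q)m}\,\QQ_0\big[G(m,k_mX_2)\big]\,\dd m .
$$
Moreover $\ell^m_r=\ell^m(e|_{[0,r]})$, and $\ell^m(k_mX_2)=\Lambda^2_{m-}=\Lambda^2_m$ a.s. Hence \eqref{half} equals $\int_0^\infty\ee^{-\kappa m}\QQ[F(\Lambda_m,m,k_m\XX)]\,\dd m$, which is the right-hand side of \eqref{int}.
\end{proof}

We come to the main result. Recall \eqref{param}, Notation \ref{n:Q} and \eqref{H}.

\begin{theorem}\label{t:main}
Let $Y$ be any spectrally positive L\'evy process of infinite variation, let $\sigma$ be any nonzero subordinator, and let $x>0$. Then $c_x:=\QQ(H_x>0)$ lies in $(0,\infty)$, and $H_x<\infty$ $\QQ$-a.e. The triple
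$$
\big(M_x,\ \pi_{M_x}Z^x_1,\ \pi_{M_x}Z^x_2\big)\quad\hbox{under }\PP(\,\cdot\,|\,\tau_x<\infty)
$$
has the same law as
$$
\big(H_x,\ \pi_{H_x}X_1,\ \pi_{H_x}X_2\big)\quad\hbox{under }\QQ(\,\cdot\,|\,H_x>0).
$$
\end{theorem}

\begin{proof}
Take $F(z,m,w)=1_{(x,x+\varepsilon)}(z)$ in \eqref{int}. By Lemma \ref{l:hit},
$$
c_x\,U_\varepsilon(x)\le\int_x^{x+\varepsilon}\PP(\tau_z<\infty)\,\dd z\le\theta_\varepsilon^2\,c_x\,U_\varepsilon(x).
$$
The middle term is positive and finite, so both $c_x$ and $U_\varepsilon(x)$ are. As $\PP(\tau_z<\infty)=\PP(L_\infty>z)$ is right-continuous in $z$, we also get $U_\varepsilon(x)/\varepsilon\to\PP(\tau_x<\infty)/c_x$. Put
$$
C^\varepsilon_m:=\frac1{U_\varepsilon(x)}\int_0^{m\wedge\kil}1_{\{x<\Lambda_r<x+\varepsilon\}}\,\dd r .
$$
Let $t>0$ and let $G\ge0$ be bounded and measurable. Apply \eqref{int} to
$$
F(z,m,w)=\varepsilon^{-1}1_{(x,x+\varepsilon)}(z)\,1_{\{m>t\}}\,G(k_tw).
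$$
By Lemma \ref{l:reg} (ii), the random function $z\mapsto G(k_t\ZZ^z)1_{\{\tau_z<\infty,\,M_z>t\}}$ is a.s.\ constant on a right neighbourhood of $x$. Dominated convergence yields
\begin{equation}\label{limit}
\EE\big[G(k_t\ZZ^x)1_{\{M_x>t\}}\,\big|\,\tau_x<\infty\big]=\frac1{c_x}\lim_{\varepsilon\downarrow0}\QQ\big[G(k_t\XX)\,(C^\varepsilon_\infty-C^\varepsilon_t)\big].
\end{equation}

Replace $G$ by $G\circ\pi_t$. By Lemma \ref{l:RK} (i),
\begin{align*}
\QQ\big[G(\pi_t\XX)(C^\varepsilon_\infty-C^\varepsilon_t)\big]&=\ee^{-\kappa t}\,\QQ\big[G(\pi_t\XX)\,U_\varepsilon(\Lambda_t)/U_\varepsilon(x)\big],\\
\QQ\big[G(\pi_t\XX)1_{\{H_x>t\}}\big]&=\ee^{-\kappa t}\,\QQ\big[G(\pi_t\XX)\,h(\Lambda_t,x)\big].
\end{align*}
By Lemma \ref{l:hit}, the first line lies between the second and $\theta_\varepsilon^2$ times the second. Therefore
\begin{equation}\label{fixed}
\EE\big[G(\pi_t\ZZ^x)1_{\{M_x>t\}}\,\big|\,\tau_x<\infty\big]=\QQ\big[G(\pi_t\XX)1_{\{H_x>t\}}\,\big|\,H_x>0\big].
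\end{equation}
Taking $G=1$ and $t\to\infty$ shows that $H_x<\infty$.

It remains to reach the random level. For $t<t'$ we have $\pi_t=\pi_t\pi_{t'}$. By subtraction, \eqref{fixed} also holds with the events $\{t<M_x\le t'\}$ and $\{t<H_x\le t'\}$. Let $[m]_n$ be the largest multiple of $2^{-n}$ strictly below $m$. Summing over dyadic intervals, we see that $([M_x]_n,\pi_{[M_x]_n}\ZZ^x)$ and $([H_x]_n,\pi_{[H_x]_n}\XX)$ have the same law under the two conditional measures. Let $n\to\infty$ and use the left-continuity of $m\mapsto\pi_mw$.
\end{proof}

\begin{remark}\label{r:ex}
(i) For $\psi(\lambda)=2\lambda^2$ and $\phi(\lambda)=\delta\lambda$, we have $q=\kappa=0$, $\QQ=\delta\,\QQ_0$ and $\phi_2(\lambda)=2\lambda$. So $X_1$ is the PRBM of parameter $-2/\delta$, and $X_2$ is a three-dimensional Bessel process by Pitman's theorem. The process $\Lambda$ is a squared Bessel process of dimension $\delta+2$ from $0$, and both conditionings are void. With $x=1$ we recover \cite[Theorem 4.3]{AHS}.

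(ii) For $\psi(\lambda)=2\lambda(\lambda-c)$ with $c\ne0$, and $\phi(\lambda)=\delta\lambda$, the process $R$ is a reflecting Brownian motion with drift $c$, and $\kappa=\delta c^++2c^-$. If $\delta=2$, then $X$ is a Brownian motion with drift $c$. By Rogers and Pitman \cite{RP}, $X_1$ and $X_2$ are then independent diffusions from $0$ with generator $\frac12\partial_r^2+c\coth(cr)\partial_r$, and $\kil$ has rate $2|c|$.

(iii) In general $\Lambda$ may start above $x$, jump over $x$, or be killed before reaching it. This explains the conditioning on $\{H_x>0\}$.
\end{remark}

\begin{corollary}\label{c:RK}
Let $x>0$.

{\rm (i)} Given $\tau_x<\infty$, the occupation measure of $(X_t+M_x,\,t\le\tau_x)$ has a c\`adl\`ag density on $[0,M_x)$. This density has the law of $(\Lambda_m,\,0\le m<H_x)$ under $\QQ(\,\cdot\,|\,H_x>0)$.

{\rm (ii)} Suppose that $q=0$. For $m\in(0,\infty]$, let $\xi_m\in[0,\infty]$ have Laplace transform $\exp(-\int_0^m\phi(u_a(\lambda))\,\dd a)$. Then $\QQ(H_x\le m\,|\,H_x>0)=\PP(\xi_m>x)/\PP(\xi_\infty>x)$.
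\end{corollary}

\begin{proof}
For (i), add the occupation measures of the two paths in Theorem \ref{t:main}. For (ii), take $\xi_m:=A(\sigma_m)$. Its Laplace transform is $\EE[\exp(-\int_0^mu_a(\lambda)\,\dd\sigma_a)]$, which is the stated one. By Lemma \ref{l:reg} (i), $\tau_x$ falls inside an excursion of $R$ when it is finite. Hence $\{\tau_x<\infty,\,M_x\le m\}=\{\xi_m>x\}$ a.s.
\end{proof}

For the PRBM, $\xi_m$ has the gamma law of shape $\delta/2$ and scale $2m$, and (ii) is Getoor's formula \cite{Ge} for Bessel last passage times.

\section{The whole path}\label{s:whole}

Theorem \ref{t:main}, like the theorem of \cite{AHS}, discards the excursions of $X$ above $0$. We now try to keep them, that is, to replace $\pi_m$ by $k_m$.

Fix $x>0$. Since $x$ is regular, the process $\Lambda$ killed at $\kil$ has a continuous local time $(C_m,\,m\ge0)$ at $x$ \cite[Section V.3]{BG}. By Theorem \ref{t:main} and the strong Markov property, $H_x<\infty$ under $\QQ_x$. So $C_\infty$ is exponentially distributed under $\QQ_x$, and we normalize its mean to be $1$. Then $\QQ_y[C_\infty]=h(y,x)$.

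\begin{theorem}\label{t:whole}
In the setting of Theorem \ref{t:main}, for every measurable $F\ge0$,
$$
\EE\big[F(M_x,\ZZ^x)\,\big|\,\tau_x<\infty\big]=\QQ\Big[\int_0^\infty F(m,k_m\XX)\,\dd C_m\ \Big|\ H_x>0\Big].
$$
\end{theorem}

In words: bias the conditional law by the standard exponential variable $C_\infty$, choose a level according to $\dd C_m/C_\infty$, and stop $X_1$ and $X_2$ when they last lie below that level.

\begin{proof}
Let $D:=C^\varepsilon-C$ and $v(y):=\QQ_y[D_\infty]$. By Lemma \ref{l:hit}, $0\le v\le\theta_\varepsilon^2-1$. Both $C^\varepsilon$ and $C$ are continuous additive functionals with bounded potentials, so they have finite second moments. By the Markov property,
$$
\QQ_y[D_\infty^2]=2\,\QQ_y\Big[\int_0^\infty v(\Lambda_m)\,\dd D_m\Big]\le2(\theta_\varepsilon^2-1)\,\QQ_y[C^\varepsilon_\infty]\le2(\theta_\varepsilon^2-1)\,\theta_\varepsilon^2\,h(y,x).
$$
Moreover $D_\infty$ vanishes outside $\{S_\varepsilon<\kil\}$, an event of probability at most $\theta_\varepsilon h(y,x)$. The Cauchy--Schwarz inequality gives $\QQ_y[|D_\infty|]\le\rho_\varepsilon h(y,x)$, where $\rho_\varepsilon^2:=2\theta_\varepsilon^3(\theta_\varepsilon^2-1)\to0$. By the Markov property at $t$,
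$$
\QQ\big[|D_\infty-D_t|\big]\le\rho_\varepsilon\,\QQ(H_x>t)\le\rho_\varepsilon\,c_x .
$$
Thus \eqref{limit} becomes
$$
\EE\big[G(k_t\ZZ^x)1_{\{M_x>t\}}\,\big|\,\tau_x<\infty\big]=\frac1{c_x}\,\QQ\Big[\int_0^\infty G(k_t\XX)1_{\{m>t\}}\,\dd C_m\Big].
$$
The dyadic argument at the end of the proof of Theorem \ref{t:main}, with $k$ in place of $\pi$, now identifies the law of $(M_x,k_{M_x}\ZZ^x)$. Lemma \ref{l:reg} (iii) concludes the proof.
\end{proof}

The last result shows that the size bias cannot be replaced by a conditioning. The events and random variables in it may use additional randomness.

\begin{theorem}\label{t:no}
Let $x>0$.

{\rm (i)} In the setting of Theorem \ref{t:main}, there are no event $\Omega_0$ with $0<\QQ(\Omega_0)<\infty$ and random level $H$ such that $(H,k_H\XX)$ under $\QQ(\,\cdot\,|\,\Omega_0)$ has the law of $(M_x,\ZZ^x)$ under $\PP(\,\cdot\,|\,\tau_x<\infty)$.

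{\rm (ii)} For the PRBM, with any $\delta>0$, there are no event $\Omega_0$ of positive probability and random time $T$ such that, given $\Omega_0$, the three-dimensional Bessel process $X_2$ killed at $T$ has the law of $Z^x_2$.
\end{theorem}

\begin{proof}
(i) Suppose that $\Omega_0$ and $H$ exist. Since $k_1k_H=k_1$ on $\{H>1\}$, every measurable set $B$ satisfies
\begin{equation}\label{dom}
\PP(k_1\ZZ^x\in B,\ M_x>1,\ \tau_x<\infty)\le\QQ(k_1\XX\in B)/\QQ(\Omega_0).
\end{equation}
We shall contradict this bound.

\emph{Step 1: a density.} The differential equation for $u_r$ and \eqref{cbi} give
$$
\QQ_0[\ee^{-\lambda\Lambda^2_r}]=\ee^{\chi(q)r}\,\frac{q+u_r(\lambda)}{q+\lambda}.
$$
As a function of $q+\lambda$, the numerator is the Laplace exponent at time $r$ of the branching process with mechanism $\psi$. By (H2) it is $o(\lambda)$ at infinity. So it equals $\int_{(0,\infty]}(1-\ee^{-(q+\lambda)z})\,n_r(\dd z)$ for some measure $n_r$. Hence $\Lambda^2_r$ has the density $\ee^{\chi(q)r-qz}\,n_r((z,\infty])1_{\{z>0\}}$, which is lower semicontinuous on $\RR$. By convolution and Fatou's lemma, $\Lambda_r$ has a lower semicontinuous density $p_r$ under $\QQ_0$. For $\gamma:[0,1]\to\RR$, set
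$$
\Theta(\gamma):=\int_0^1p_r(x-\gamma_r)\,\dd r .
$$
By Fatou's lemma, $\Theta$ is lower semicontinuous along a.e.\ convergent sequences.

Let $f,\Lambda'$ be as in Lemma \ref{l:RK} (ii) with $t=1$. By Proposition \ref{p:int} and Lemma \ref{l:reg} (ii), the left-hand side of \eqref{dom} equals
$$
\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^\infty\ee^{-\kappa(1+r)}\,\QQ\big(k_1\XX\in B,\ x<f_r+\Lambda'_r<x+\varepsilon\big)\,\dd r .
$$
By Fatou's lemma this is at least $\ee^{-2\kappa}\,\QQ[\Theta(f);\,k_1\XX\in B]$. The measure $\QQ$ is $\sigma$-finite on the $\sigma$-field of $k_1\XX$, which determines $\Lambda_0$. So \eqref{dom} implies that $\Theta(f)$ is essentially bounded under $\QQ$.

\emph{Step 2: a function with $\Theta=\infty$.} Let $\Phi:=\phi_1+\phi_2$, $c:=\frac12\ee^{-\Phi(1)}$ and $K:=\log(1/c)$. Since $u_a(\lambda)\le\lambda$ and $\Phi$ is concave, we have $\QQ_0[\exp(-2^n\Lambda_r)]\ge2c$ for $n\ge0$ and $r\le2^{-n}$. Thus $\QQ_0(\Lambda_r\le K2^{-n})\ge c$. By Fubini's theorem, there is $z_n\in(0,K2^{-n})$ with
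$$
\int_{2^{-n-1}}^{2^{-n}}p_r(z_n)\,\dd r\ge\frac c{2K}.
$$
Let $\gamma^*:=x-z_n$ on $(2^{-n-1},2^{-n}]$ whenever $K2^{-n}<x/2$, and $\gamma^*:=x$ elsewhere. Then $\Theta(\gamma^*)=\infty$. Given $y>0$ and $K'<\infty$, approximate $\gamma^*$ almost everywhere by positive continuous functions starting from $y$. We obtain such a function $\gamma$ with $\Theta>K'$ on a uniform neighbourhood of $\gamma$.

\emph{Step 3: support.} A L\'evy process of infinite variation stays in any neighbourhood of $0$, during any bounded time interval, with positive probability (Simon \cite{Si}; see also \cite{AD}). Apply this to $Y_s-as$, for all $a\in\RR$, and use the independence of increments. It follows that, with positive $\PP^q$-probability, $Y$ is uniformly close on a compact interval to any given continuous function $w$ with $w(0)=0$.

Extend $\gamma$ as a constant after time $1$, and define $w$ by $y+w(\int_0^r\gamma_a\dd a)=\gamma_r$. In \eqref{lamperti} with $\Sigma=0$, the time change is the inverse of $s\mapsto\int_0^s\dd s'/(y+Y_{s'})$. So the CB from $y$ is uniformly close to $\gamma$ on $[0,1]$ as soon as $Y$ is uniformly close to $w$ on $[0,\int_0^2\gamma_a\dd a]$. Therefore $\Theta(f)>K'$ with positive probability given $\Lambda_1=y$, for every $y>0$. Since $\Lambda_1>0$ a.e.\ and $K'$ is arbitrary, this contradicts Step 1.

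(ii) Let $0<a<x/4$. For a path $w$, let $T_a$ be the first time at which $\ell^a_t(w)$ exceeds $x-\frac32a$. Define
$$
B_a:=\big\{w:\ T_a<\zeta,\ \ m<x-\ell^m_{T_a}(w)<2m\ \hbox{ for all }m\in[a,x/4]\big\}.
$$
Every extension of a path in $B_a$ is in $B_a$. So if $\Omega_0$ and $T$ existed, we would have, for all $a$,
\begin{equation}\label{dom2}
\PP(Z^x_2\in B_a)\le\QQ_0(X_2\in B_a)/\QQ_0(\Omega_0).
\end{equation}
Given $T_a<\infty$, the local times of $X_2$ above $a$ at time $T_a$ form a squared Bessel process of dimension $0$ from $x-\frac32a$, by the Ray--Knight theorem. Hence $\QQ_0(X_2\in B_a)>0$.

Here $N$ is It\^o's measure of positive excursions, with $N(\sup e>a)=1/(2a)$. By the usual $h$-transform relation, $N(B_a)=\QQ_0(X_2\in B_a)/(2a)$. After $T_a$, the excursion is a Brownian motion from $a$ killed at $0$. The additional local time that it spends at a level $m\ge a$ exceeds $l$ with probability $(a/m)\ee^{-l/2m}$. The excursions of $R$ that precede local time $\delta m$ contribute $\xi_m$ to $L$, a gamma variable of shape $\delta/2$ and scale $2m$. With $z:=x-\ell^m_{T_a}$, the master formula gives
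\begin{align*}
\PP(Z^x_2\in B_a)&\ge\delta\int_a^{x/4}\dd m\ N\Big[1_{B_a}\int_0^z\PP(\xi_m\in\dd y)\,\frac am\,\ee^{-(z-y)/2m}\Big]\\
&=\delta\int_a^{x/4}\dd m\ \frac am\,N\Big[1_{B_a}\,\frac{(z/2m)^{\delta/2}\,\ee^{-z/2m}}{\Gamma(1+\delta/2)}\Big].
\end{align*}
On $B_a$ we have $\frac12<z/2m<1$. So $\PP(Z^x_2\in B_a)\ge c'\log(x/4a)\,\QQ_0(X_2\in B_a)$, where $c'>0$ depends only on $\delta$. This contradicts \eqref{dom2} as $a\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} A\"{\i}d\'ekon, E., Hu, Y. and Shi, Z. (2020). Path decompositions of perturbed reflecting Brownian motions. arXiv:2005.09880.

\bibitem{AHS2} A\"{\i}d\'ekon, E., Hu, Y. and Shi, Z. (2023). The stochastic Jacobi flow. arXiv:2306.12716.

\bibitem{AD} Aurzada, F. and Dereich, S. (2009). Small deviations of general L\'evy processes. {\it Ann. Probab.} {\bf 37}, 2066--2092.

\bibitem{BG} Blumenthal, R.M. and Getoor, R.K. (1968). {\it Markov Processes and Potential Theory.} Academic Press.

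\bibitem{CPU} Caballero, M.E., P\'erez Garmendia, J.L. and Uribe Bravo, G. (2013). A Lamperti-type representation of continuous-state branching processes with immigration. {\it Ann. Probab.} {\bf 41}, 1585--1627.

\bibitem{CPY} Carmona, P., Petit, F. and Yor, M. (1994). Some extensions of the arc sine law as partial consequences of the scaling property of Brownian motion. {\it Probab. Theory Related Fields} {\bf 100}, 1--29.

\bibitem{Ch} Chung, K.L. (1973). Probabilistic approach in potential theory to the equilibrium problem. {\it Ann. Inst. Fourier} {\bf 23}, 313--322.

\bibitem{DL} D\'avila Felipe, M. and Lambert, A. (2016). Branching processes seen from their extinction time via path decompositions of reflected L\'evy processes. arXiv:1610.09195.

\bibitem{Dr} Dremaux, A. (2026). A one-parameter family of local-time conditioned processes: the generalized Brownian burglars. arXiv:2609.03968.

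\bibitem{Du} Duquesne, T. (2009). Continuum random trees and branching processes with immigration. {\it Stochastic Process. Appl.} {\bf 119}, 99--129.

\bibitem{DLG} Duquesne, T. and Le Gall, J.-F. (2002). {\it Random Trees, L\'evy Processes and Spatial Branching Processes.} Ast\'erisque {\bf 281}.

\bibitem{DLG2} Duquesne, T. and Le Gall, J.-F. (2005). Probabilistic and fractal aspects of L\'evy trees. {\it Probab. Theory Related Fields} {\bf 131}, 553--603.

\bibitem{Ge} Getoor, R.K. (1979). The Brownian escape process. {\it Ann. Probab.} {\bf 7}, 864--867.

\bibitem{KW} Kawazu, K. and Watanabe, S. (1971). Branching processes with immigration and related limit theorems. {\it Theory Probab. Appl.} {\bf 16}, 36--54.

\bibitem{La} Lambert, A. (2002). The genealogy of continuous-state branching processes with immigration. {\it Probab. Theory Related Fields} {\bf 122}, 42--70.

\bibitem{LGLJ} Le Gall, J.-F. and Le Jan, Y. (1998). Branching processes in L\'evy processes: the exploration process. {\it Ann. Probab.} {\bf 26}, 213--252.

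\bibitem{LGY} Le Gall, J.-F. and Yor, M. (1986). Excursions browniennes et carr\'es de processus de Bessel. {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 303}, 73--76.

\bibitem{Pe} Perman, M. (1996). An excursion approach to Ray--Knight theorems for perturbed Brownian motion. {\it Stochastic Process. Appl.} {\bf 63}, 67--74.

\bibitem{RP} Rogers, L.C.G. and Pitman, J.W. (1981). Markov functions. {\it Ann. Probab.} {\bf 9}, 573--582.

\bibitem{Sa} Sato, K. (1999). {\it L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press.

\bibitem{Si} Simon, T. (2001). Sur les petites d\'eviations d'un processus de L\'evy. {\it Potential Anal.} {\bf 14}, 155--173.

\bibitem{WY} Warren, J. and Yor, M. (1998). The Brownian burglar: conditioning Brownian motion by its local time process. {\it S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. {\bf 1686}, 328--342.

\end{thebibliography}

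\end{document}
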